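# Two shadows, stable photon spheres and exact orbital bounds for black holes of Palatini inspired nonlinear electrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The optics of the static black holes of the Palatini inspired $Y^n$ electrodynamics has so far been studied numerically, for small $n$ and with geodesics of the spacetime metric. We treat it analytically for every $n\ge2$ and include the second polarization of light, which follows a different cone. We count the photon spheres and find that every $n$ has black holes with a stable one outside the horizon. Whenever waves propagate hyperbolically in the exterior, the marginally stable circular orbit is unique. The metric observables are then strictly monotonic in the charge and in the coupling, which corrects two reported comparisons with Reissner–Nordström. An identity valid in any nonlinear electrodynamics shows that a shadow grows with charge exactly when its photon sphere lies beyond three times the mass. For $n=2$ the second shadow does so below an explicit critical mass. We give sharp upper bounds on this shadow for all $n$, and show that the mass and the two shadow radii determine the charge and the coupling in the Reissner–Nordström charge range.

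**Keywords:** Black holes; Nonlinear electrodynamics; Birefringence; Shadows; Particle orbits.

## I. Introduction

The images of M87\* and Sgr A\* [1] and the precession of the star S2 [2] have made the orbits of light and matter near a black hole (BH) measurable. For a static, spherical BH these observables are controlled by a few radii: the horizon, the photon sphere, the shadow and the innermost stable circular orbit (ISCO) [3].

Nonlinear electrodynamics (NLED) changes these radii in two ways. It modifies the metric, and it makes light follow effective cones that depend on polarization [4]. The effective cones can give one BH two shadows [5], and in several models they produce stable photon orbits [6]. They also signal an instability when a squared angular speed becomes negative [7,8]. Among general results, energy conditions bound the metric radii from above by their Schwarzschild values [9], and causality constrains the horizons of NLED black holes [10].

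Verbin, Pulice, Övgün and Huang [11] introduced Palatini inspired NLED (PINLED) and found the BHs of its $Y^n$ model. Çimdiker, Övgün and Verbin [12] computed their photon sphere, shadow, ISCO, light deflection and periastron advance for $n=2,3,4$. They found that all of these decrease with charge and stay close to the Reissner–Nordström (RN) values. The analysis has since been carried over to anti-de Sitter asymptotics [13] and to a generalized Heisenberg–Euler model [14]. These three studies are numerical and take light to follow null geodesics of the spacetime metric.

Here we treat the $Y^n$ problem analytically, for all $n$ and for both polarizations. We

1. identify the BHs whose exterior supports hyperbolic wave propagation;
2. prove for these that the ISCO is unique, and that the five observables of [12] are strictly monotonic in charge and coupling;
3. count the photon spheres and locate the BHs that have three;
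4. show that the second shadow can grow with charge, and bound it sharply;
5. show that the two shadows separate the charge from the coupling.

No numerical integration is used. The few decimals quoted are evaluations of explicit formulas.

## II. PINLED black holes

### A. The solution

The model is

$$\mathcal L=\tfrac14P^{\mu\nu}P_{\mu\nu}-\tfrac12Y+\frac{\gamma}{2n}Y^n,\qquad Y=P^{\mu\nu}F_{\mu\nu},\qquad(-1)^n\gamma>0 .$$

Its field equations are $\nabla_\mu(WP^{\mu\nu})=0$ and $P_{\mu\nu}=WF_{\mu\nu}$, with $W=1-\gamma Y^{n-1}$. For $n=2$, eliminating $P_{\mu\nu}$ gives the rational electrodynamics whose magnetic BHs were studied by Kruglov [15].

We use the dimensionless variables of [12]. The ADM mass is $m$, the charge is $q>0$, and $y>0$ is the rescaled value of $-Y$. With $x=y^{n-1}$ and $W=1+x$, the electric field, displacement and energy density are [11,12]

$$E=\sqrt{\frac{y}{2W}},\qquad D=W^2E=\frac q{\rho^2},\qquad K=\frac y4\Big(1+\frac{3n-2}{n}x\Big).\tag{2.1}$$

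The metric is $ds^2=f\,dt^2-d\rho^2/f-\rho^2d\Omega^2$, where

$$f=1-\frac{2m}\rho+j,\qquad j=\frac1\rho\int_\rho^\infty k\,d\rho',\qquad k=\rho^2K.\tag{2.2}$$

The field mass $\bar m=\frac12\int_0^\infty k\,d\rho$ is finite. The event horizon $\rho_H<2m$ is the largest zero of $f$. The RN solution has $k=q^2/2\rho^2$ and is a BH for $q\le\sqrt2\,m$.

Differentiating (2.1) gives $dK/dD=E$ and

$$\sigma\equiv\frac{d\ln E}{d\ln D}=\frac{1-(n-2)x}{1+(3n-2)x}.\tag{2.3}$$

Throughout, **a dot means $\rho\,d/d\rho$**. We define

$$e=qE,\qquad p=e-k=\frac{\rho^2y}4\Big(1-\frac{n-2}nx\Big),\qquad g=\dot f=1-f-k .$$

Note that $p<k$. Since $\dot D=-2D$,

$$\dot k=-2p,\qquad\dot g=2p-g,\qquad\dot p=(\beta-2)p,\tag{2.4}$$

$$\dot\sigma=\tfrac14(1-\sigma)(1+3\sigma)\big[n-2+(3n-2)\sigma\big],\tag{2.5}$$

where

$$\beta=4-\frac{2\sigma e}p=\frac{8(n-1)x\,[2n-1-(n-2)x]}{[1+(3n-2)x]\,[n-(n-2)x]}.\tag{2.6}$$

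Wherever $\sigma\ge0$, we have $p>0$ and $0<\beta\le4$.

To vary the coupling at fixed physical mass and charge, we replace $K(D)$ by $\nu^{-2}K(\nu D)$. Then $|\gamma|\propto\nu^{2n-2}$, and $\nu\to0$ gives RN. At fixed $\rho$ and $m$,

$$q\partial_q(k,p)=(e,\ \sigma e),\qquad-\nu\partial_\nu(k,p)=(k-p,\ \beta p/2).$$

Let $\delta$ denote either derivative, so that it raises the charge or lowers the coupling. Then

$$\delta k>0,\qquad\delta f=\delta j>0,\qquad\delta g<0,\qquad\text{and}\quad\delta p>0\ \text{ where }\sigma>0.\tag{2.7}$$

### B. Light propagation

In a static orthonormal frame the constitutive relations are $\mathbf D=W^2\mathbf E$ and $\mathbf H=W^2\mathbf B$, with $yW^3=2(\mathbf D^2-\mathbf H^2)$. The last equation fixes $y$ uniquely near the background. Small perturbations, marked by a subscript 1, therefore obey

$$W^2\mathbf E_{1\perp}=\mathbf D_{1\perp},\qquad W^2E_{1\parallel}=\sigma D_{1\parallel},\qquad\mathbf H_1=W^2\mathbf B_1,$$

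where $\parallel$ is the radial direction. Metric perturbations enter with fewer derivatives and do not change the characteristics.

For a wave with frequency $\omega$ and wave vector $\boldsymbol\kappa$, Maxwell's equations give $\omega^2\mathbf D_1=-\boldsymbol\kappa\times(\boldsymbol\kappa\times W^2\mathbf E_1)$. Take $\mathbf D_1$ first normal to, and then within, the plane spanned by $\boldsymbol\kappa$ and the radial direction. This gives

$$\omega^2=\kappa_\parallel^2+\kappa_\perp^2\quad\text{(ordinary)},\qquad\omega^2=\kappa_\parallel^2+\sigma\kappa_\perp^2\quad\text{(extraordinary)}.\tag{2.8}$$

These are the familiar cones of a one-invariant NLED [4]. Our derivation does not need a single-valued second order Lagrangian. Only the ordinary cone was considered in [12].

Where $\sigma<0$, tangential waves grow at an unbounded rate, which is the instability of [7,8]. We call a BH **admissible** if $\sigma>0$ for all $\rho>\rho_H$. For $n=2$ every BH is admissible. For $n\ge3$, $\sigma$ vanishes at $x=1/(n-2)$, where $E$ reaches its maximum $1/q_n$. Admissibility then means

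$$\rho_H\ge\rho_*=\frac{n-2}{n-1}\sqrt{q\,q_n},\qquad q_n=\sqrt{2(n-1)}\,(n-2)^{-\frac{n-2}{2n-2}}.\tag{2.9}$$

### C. Estimates outside the horizon

Outside an admissible BH we have $(\rho g)'=2p>0$ and $g(\rho_H)\ge0$, so $g>0$. The positive ratios $h=g/f$ and $\zeta=2p/g$ satisfy

$$\dot h=h(\zeta-1-h),\qquad\dot\zeta=\zeta(\beta-1-\zeta).\tag{2.10}$$

Moreover $h\to\infty$ at the horizon and $h\to0$ at infinity.

**Lemma.** *Consider the exterior of an admissible BH.*

*(a) If $n\ge3$, then $\zeta<h$, and hence $\dot h<0$, everywhere.*

*(b) If $n=2$, then wherever $h>1$ we have $\dot h<0$ and $\zeta\le\frac h2+\frac32-\frac65\sigma$.*

*Proof of (a).* We first show that

$$\rho/\rho_*<1+2/\beta\qquad\text{for }\rho\ge\rho_*.\tag{2.11}$$

Put $\xi=(n-2)x\in(0,1]$. From (2.1) and the mean inequality $1+\xi\ge\frac65(5\xi)^{1/6}$,

$$\Big(\frac\rho{\rho_*}\Big)^4=\xi^{-\frac1{n-1}}\Big(\frac{n-1}{n-2+\xi}\Big)^3\le\frac8{\sqrt\xi\,(1+\xi)^3}<\frac{2.08}\xi .$$

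If $\xi\ge\frac12$, this gives $\rho/\rho_*<\frac32$, and (2.11) follows from $\beta\le4$.

Now let $\xi\le\frac12$. For $n=3$, Eq. (2.6) gives

$$1+\frac2\beta=\frac32+\frac{3(1-\xi^2)}{8\xi(5-\xi)}\ge\frac32+\frac{3(1-\xi/2)}{40\,\xi}.$$

For $n\ge4$, using $n-\xi\ge\frac12(2n-1-\xi)$, it gives

$$1+\frac2\beta\ge\frac32+\frac{(n-2)(1-\xi)}{8(n-1)\xi}\ge\frac{17}{12}+\frac1{12\xi}.$$

Both bounds are at least $\frac3{40\xi}+3\cdot\frac{43}{90}$. By the mean inequality, the fourth power of this sum is at least $256\cdot\frac3{40\xi}\big(\frac{43}{90}\big)^3>2.09/\xi$. This proves (2.11).

Let $w=\rho/\rho_H-1$. Since $\rho_H\ge\rho_*$, we have $\beta w<2$. The function $T=wg-f-\frac12w^2p$ vanishes at the horizon, and (2.4) gives

$$\dot T=wp\,(1-\tfrac12\beta w)>0 .$$

Hence $f<wg-\frac12w^2p\le g^2/2p$, which is $\zeta<h$.

*Proof of (b).* Here $\beta=3(1-\sigma)<3$. So $k'=-2p/\rho$ is increasing, and $k$ lies above its tangent at $\rho$. Inserting the tangent in $\rho f=\int_{\rho_H}^\rho(1-k)\,d\rho'$ and maximizing over the lower limit gives

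$$4pf<(1-k)^2=(f+g)^2 .$$

Equivalently, $2\zeta h<(1+h)^2$. Thus $\dot h<0$ whenever $h\ge1$, and $\{h>1\}$ is an interval that begins at the horizon.

On this interval compare $\eta=\zeta-h/2$ with $c=\frac32-\frac65\sigma$. Equation (2.10) gives

$$\dot\eta=\eta(\beta-1-\eta)+\tfrac h2(\beta-3\eta).$$

At a point where $\eta=c$ we have $\beta-3c<0$. Using $h>1$ and $\dot\sigma=\sigma(1-\sigma)(1+3\sigma)$, we find

$$\dot\eta-\dot c\le-\tfrac{3}{25}\sigma\,(15-38\sigma+30\sigma^2)<0 .$$

At a nonextremal horizon $\eta\to-\infty$, so $\eta$ never reaches $c$. The extremal case follows by letting $m$ decrease to its extremal value. ∎

## III. Timelike and null geodesics around $Y^n$ black holes

By (2.8), a ray with impact parameter $b$ turns where $V=b^{-2}$. The two potentials are

$$V_o=\frac f{\rho^2},\qquad V_e=\frac{\sigma f}{\rho^2}.$$

Photon spheres are their critical points. The shadow radii seen from infinity are

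$$b_{o,e}=\Big(\max_{\rho>\rho_H}V_{o,e}\Big)^{-1/2},$$

and $b_e>b_o$ because $\sigma<1$. Since $\dot V_o=(h-2)V_o$, the Lemma shows that an admissible BH has a single ordinary photon sphere $\rho_o$.

### A. Massive neutral particles

The potential for a massive particle is $f(1+L^2/\rho^2)$. Circular orbits have $L^2=\rho^2h/(2-h)$, so they exist for $\rho>\rho_o$. They are stable where $L^2$ increases. By (2.10),

$$\frac{d\ln L^2}{d\ln\rho}=\frac{2S}{2-h},\qquad S=1+\zeta-2h .$$

**Theorem 1.** *Every admissible BH has exactly one marginally stable circular orbit. Among admissible BHs of equal mass and equal $n$, each of $\rho_H$, $\rho_o$, $b_o$ and $\rho_{\rm ISCO}$ decreases strictly with $q$ and increases strictly with $|\gamma|$. Each is smaller than its Schwarzschild value and, if $q\le\sqrt2\,m$, larger than its RN value.*

*Proof.* The function $L^2$ diverges at $\rho_o$ and at infinity, so $S$ has a zero. At any zero, $\zeta=2h-1$, so $h>\frac12$ and

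$$\dot S=6h(1-h)+\beta(2h-1).\tag{3.1}$$

It is enough to show that this is positive at every zero, which is clear if $h\le1$.

For $n\ge3$, part (a) of the Lemma gives $2h-1<h$, so $h<1$.

For $n=2$ and $h>1$, part (b) gives $h\le\frac53-\frac45\sigma$. The right side of (3.1) is concave in $h$ and positive at $h=1$. At $h=\frac53-\frac45\sigma$ it equals $6\big(\frac1{18}-\frac\sigma{10}+\frac{4\sigma^2}{25}\big)>0$. So it is positive in between, and the zero is unique.

Now let B be obtained from A by raising $q$ or lowering $\nu$. We allow A to be Schwarzschild and B to be an RN black hole. By (2.7), $f_B>f_A$. This orders the horizons and the maxima of $V_o$.

On the exterior of A, $\sigma$ is positive for all intermediate parameters, because it decreases with $\nu q$. There (2.7) gives $0<g_B<g_A$ and $p_B>p_A$. Consequently $h_B<h_A$ and $S_B>S_A$. The photon sphere and the ISCO of A therefore lie outside those of B. ∎

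The Schwarzschild bounds agree with the general results of [9]. The uniqueness, the monotonicity and the RN bounds are what is added here.

### B. Massless particles

Put $s=0$ for the ordinary mode and $s=\dot\sigma/\sigma$ for the extraordinary mode. Then

$$\frac{\dot V}V=h+s-2=\frac{1-k-(3-s)f}{f}.\tag{3.2}$$

For the ordinary mode, and for the extraordinary mode with $n=2$, we have $s\le\frac43$. In these cases $\dot V$ has the sign of $m-\mu(\rho)$, where

$$\mu=\mu_H-\frac{\rho(1-k)}{2(3-s)},\qquad\mu_H=\frac\rho2(1+j).\tag{3.3}$$

Neither function depends on $m$, and both tend to $\bar m$ as $\rho\to0$. Horizons solve $\mu_H=m$ and photon spheres solve $\mu=m$. By (2.4), $\mu_H'=\frac12(1-k)$ and

$$\mu'=\frac{B\,(1-qG)}{2(3-s)^2},\qquad B=(2-s)(3-s)-\dot s,\qquad qG=k+\frac{2p(3-s)}B .\tag{3.4}$$

For the ordinary mode, $B=6$ and $G=E$.

For the extraordinary mode with $n=2$,

$$s=(1-\sigma)(1+3\sigma),\qquad E^2=\frac{1-\sigma}{2(1+3\sigma)},\qquad\frac pe=\frac{2\sigma}{1+3\sigma}.$$

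Substitution gives $G=EA/B$, with

$$A=2-4\sigma+11\sigma^2-3\sigma^4,\qquad B=2-8\sigma+15\sigma^2+6\sigma^3-9\sigma^4 .$$

Both polynomials are positive on $[0,1]$. Differentiating,

$$\frac{d\ln G}{d\sigma}=\frac{12\sigma(3-s)\,C}{sAB},\qquad C=2-10\sigma-\sigma^2+16\sigma^3-9\sigma^4 .$$

On $[0,\frac12]$, $C$ decreases from $2$. On $[\frac12,1]$, $C<2-10\sigma+7\sigma^2<0$. So $C$ has a single zero, $\sigma_c\simeq0.208$. As $\rho$ increases, $G$ rises from $1/\sqrt2$ to one maximum and then falls to zero. We set

$$q_2=1/G(\sigma_c)\simeq1.263 .$$

When $qG=1$ has two roots $\rho_1<\rho_2$, write $m_+=\mu(\rho_1)$ and $m_-=\mu(\rho_2)$. Let $m_{\rm ext}$ be the extremal mass, that is, the value of $\mu_H$ at the largest root of $k=1$. Put $m_{\rm ext}=\infty$ if there is no such root. The relevant mass window is

$$\max(\bar m,m_-)<m<\min(m_+,m_{\rm ext}).\tag{3.5}$$

**Theorem 2.** *The photon spheres outside the horizon are as follows.*

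*(a) For $n=2$, the ordinary one is unique. There are three extraordinary ones if and only if $q_2<q<\sqrt2$ and (3.5) holds. The window is nonempty for each such $q$.*

*(b) For $n\ge3$, there are three ordinary ones if and only if $q>q_n$ and (3.5) holds. The window is nonempty for $q$ slightly above $q_n$, and none of these BHs is admissible.*

*(c) For $n\ge3$, an admissible BH has exactly one extraordinary photon sphere.*

*When there are three, the middle one is stable. Outside the windows in (a) and (b) there is exactly one, except that a degenerate second one can occur at $m=m_\pm$.*

*Proof.* The potential vanishes at the horizon and at infinity, so there is at least one photon sphere. Their number is odd unless one is degenerate. Also $\mu(\rho_H)\le m$, since $1-k=g\ge0$ at the horizon. Hence the photon sphere is unique if $\mu$ is increasing on $\rho>\rho_H$, or first decreasing and then increasing.

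For the ordinary mode with $n=2$, $E$ is monotonic, so this always holds. For the ordinary mode with $n\ge3$, $E$ has a single maximum $1/q_n$ and vanishes at both ends. So more than one photon sphere requires that $qG=1$ have two roots and that $\rho_H<\rho_1$. Two roots exist exactly in the charge ranges stated in (a) and (b). In case (b), $\rho_1<\rho_*$, which excludes admissibility.

In these ranges $\mu$ rises from $\bar m$ to $m_+$, falls to $m_-$, and then rises to infinity. Thus $\mu=m$ has three roots exactly when $\max(\bar m,m_-)<m<m_+$. The middle root is a minimum of $V$. A horizon exists because $m>\bar m$. It remains to decide whether the roots are outside it.

The function $p$ changes sign at most once, so $k$ has at most one maximum. If $m<m_{\rm ext}$, there is therefore a single horizon, and $k\le1$ inside it. There $\mu\le\mu_H<m$, so all three roots are exterior.

In case (a) this always applies, since $k<q/\sqrt2<1$. In case (b), suppose that $m\ge m_{\rm ext}$. Then $\rho_H$ is at or beyond the largest root of $k=1$. At that root $p\ge0$, so $qE\ge1$. Hence $\rho_H\ge\rho_1$, and the photon sphere is unique.

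Since $m_+>\max(\bar m,m_-)$, the window is nonempty whenever $m_{\rm ext}=\infty$. In case (b) the maximum of $k$ lies at $p=0$, where $k=qE$ and $E<1/q_n$. So $m_{\rm ext}=\infty$ for $q$ close to $q_n$.

For (c), Eq. (2.5) gives

$$4\frac{ds}{d\sigma}=(3n-2)(2-6\sigma)-(n-2)(3+\sigma^{-2}).$$

This is negative for $\sigma\ge\frac13$. For $0<\sigma<\frac13$, the inequality $3n-2\le7(n-2)$ bounds it by $(n-2)(11-42\sigma-\sigma^{-2})$. This is also negative, because $42\sigma+\sigma^{-2}\ge3\cdot441^{1/3}>11$. Thus $s$ decreases outward. So does $h$, by the Lemma, and (3.2) has only one zero. ∎

Reference [12] states that all circular null orbits outside the horizon are unstable. Theorem 2 proves this for the ordinary mode of admissible BHs. It also shows that every $n$ has BHs with a stable exterior photon sphere, and that for $n=2$ these BHs are admissible.

### C. Shadow radius

In any NLED, the energy density depends on $\rho$ and $q$ only through $D=q/\rho^2$. The same is then true of $J=j/\rho^2$. The potential of either polarization has the form

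$$V=\varsigma(D)\Big[\frac1{\rho^2}-\frac{2m}{\rho^3}+J(D)\Big],$$

where $\varsigma$ is the squared tangential speed. The operator $2q\partial_q+\rho\partial_\rho$ annihilates $D$, so

$$(2q\partial_q+\rho\partial_\rho)\ln V=\frac{2(3m-\rho)}{\rho f}.\tag{3.6}$$

At a photon sphere $\rho_{ps}$ we have $\partial_\rho V=0$. We obtain

$$\boxed{\ q\,\frac{\partial\ln b}{\partial q}=\frac{\rho_{ps}-3m}{2\rho_{ps}\,f(\rho_{ps})}\ }\tag{3.7}$$

**A shadow grows with charge exactly when its photon sphere lies outside $3m$.** If several maxima of $V$ have equal height, (3.7) applies to each of them and gives the one-sided derivatives. The same scaling, applied at the horizon, yields the generalized Smarr law of Diaz-Alonso and Rubiera-Garcia [16]. We have not found its optical form (3.7) in the literature.

For $n=2$ the mass function is elementary [13]. In our notation,

$$J=\frac y4+\frac{7y^2}{10}+\frac{8y^3}{15},\qquad\frac{dJ}{dy}=\frac{(1+4y)(5+8y)}{20},\qquad\sigma=\frac1{1+4y}.$$

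For $n\ge3$, write $\sigma=\sigma_n(r)$ with $r=\rho/\rho_*$. The function $\sigma_n$ solves (2.5) with $\sigma_n(1)=0$, so it does not depend on $q$.

**Theorem 3.** *Fix the mass.*

*(a) If $n=2$ and $m\ge4/\sqrt{27}$, then $b_e$ decreases strictly with $q$. In particular $b_e<3\sqrt3\,m$.*

*(b) If $n=2$ and $m<4/\sqrt{27}$, let $y_m>0$ be the solution of*

$$U(y)\equiv\frac14+\frac75y+\frac{22}5y^2+\frac{64}{15}y^3=\frac4{27m^2}.$$

*Then $b_e$ increases strictly up to the charge $q_m=9m^2D(y_m)$ and decreases strictly afterwards. Its maximum is*

$$b_e^{\max}=\sqrt{\frac{80}{(1+4y_m)(5+8y_m)}}>3\sqrt3\,m.\tag{3.8}$$

*(c) If $n\ge3$, every admissible BH satisfies*

$$b_e<c_n\,m,\qquad c_n=2\min_{r>1}\sqrt{\frac{r^3}{(r-1)\,\sigma_n(r)}} .$$

*No smaller constant works for all masses, and $3\sqrt3<c_n\le c_3<7.31$.*

*Proof.* Let $n=2$, and suppose that $(3-s)f=1-k$ at some $\rho\ge3m$. Since $J\ge K$, we have $f\ge\frac13+k$, and therefore $k(4-s)\le s/3$. Substituting $s=16y(1+y)/(1+4y)^2$ and $k=\rho^2y(1+2y)/4$ gives

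$$\rho^2\le\frac{16}3\,\frac{1+y}{(1+2y)(1+4y+12y^2)}<\frac{16}3 .$$

Next, $12y(1+y)\le(1+4y)^2$ implies $D\le(1+y)(1+4y)/(2\sqrt6)$. Also $(1+y)^2(1+4y)\le(1+2y)(1+4y+12y^2)$. Since $q=\rho^2D$, such an orbit requires

$$m<\frac4{\sqrt{27}}\qquad\text{and}\qquad q\le\frac8{3\sqrt6}<q_2.\tag{3.9}$$

Together with (3.7), this proves (a).

For (b), note that $U=(1+4y)\,dJ/dy-4J$. At $\rho=3m$,

$$V_e=\frac{(27m^2)^{-1}+J}{1+4y},$$

so $\partial_qV_e$ has the sign of $U(y)-4/(27m^2)$, which is the sign of $q-q_m$. By (3.6), $\partial_\rho V_e$ has the opposite sign there.

At $q=q_m$ the radius $3m$ thus solves $\mu=m$, and (3.9) gives $q_m<q_2$. For such charges $\mu$ increases from $\bar m$, so $m>\bar m$. As $\bar m$ increases with $q$, every $q\le q_m$ gives a BH with one extraordinary photon sphere. For $q<q_m$ it lies outside $3m$, because $V_e$ is still rising at $3m$.

For $q>q_m$, $V_e$ is falling at $3m$, so there is a photon sphere inside $3m$. A second one outside would contradict (3.9) and Theorem 2(a). Equation (3.7) now gives the stated monotonicity. At $q_m$ we have $V_e(3m)=\frac14\,dJ/dy$, which is (3.8).

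For (c), we have $\rho_*\le\rho_H<2m$, $f>1-2m/\rho$, and $\sigma_n$ is increasing. Hence

$$V_e(2mr)>\frac{(r-1)\,\sigma_n(r)}{4m^2r^3}\qquad(r>1),$$

which gives the bound. To see that it is sharp, choose $m$ so that $\rho_H=\rho_*$ and let $q\to0$. Then $k$ and $j$ are $O(q)$ uniformly in the exterior. So $2m/\rho_*\to1$ and $b_e/m\to c_n$.

Finally, $\sigma_n<1$ gives $c_n>3\sqrt3$. The right side of (2.5) increases with $n$, so $c_n\le c_3$. For $n=3$, the point $y=\frac16$ has $\sigma_3=\frac{35}{43}$ and $r^4=48(36/37)^3$, which gives $c_3<7.31$. ∎

Every $n$ therefore has admissible BHs whose extraordinary shadow is larger than Schwarzschild's. For $n=2$ the excess is unbounded, since (3.8) scales as $m^{2/3}$ for small $m$. For example, $y_m=\frac14$ gives $m\simeq0.397$, $q_m\simeq0.70$ and $b_e\simeq6.03\,m$, compared with $5.20\,m$ for Schwarzschild.

The second polarization also dominates at weak coupling. To first order in $x$ we have $K=\frac12D^2(1-2x/n)$ and $\sigma=1-4(n-1)x$, with $x\propto\rho^{-4(n-1)}$. Therefore

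$$\ln\frac{b_o}{b_{\rm RN}}\simeq\frac{x\,k}{n(4n-3)f},\qquad\ln\frac{b_e}{b_o}\simeq2(n-1)x,$$

evaluated at the RN photon sphere. There $f\ge k$ for every RN black hole, so

$$\lim_{\gamma\to0}\frac{b_e-b_o}{b_o-b_{\rm RN}}=2n(n-1)(4n-3)\frac fk\ \ge\ 2n(n-1)(4n-3).\tag{3.10}$$

In this limit the splitting of the two shadows is at least 20, 108 and 312 times the shift computed in [12], for $n=2,3,4$ respectively.

A single shadow cannot tell a larger charge from a weaker coupling. Two shadows can.

**Theorem 4.** *Fix $m$ and $n$. For $0<q\le\sqrt2\,m$ and any $\nu>0$, the pair $(b_o,b_e)$ determines $(q,\nu)$ uniquely.*

*Proof.* Since $k<k_{\rm RN}$, the horizon lies outside the RN horizon. The ordinary function $\mu=\rho(2+3j+k)/6$ is smaller than its RN counterpart. So every ordinary photon sphere lies outside the RN one, at $\rho>2m$. In that region $k<\frac14$ and $e<\frac12$, so $\mu'>0$. The photon sphere $\rho_o$ is therefore unique and nondegenerate.

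By (2.7), $\partial_qb_o<0<\partial_\nu b_o$. Two parameter points with equal $b_o$ are thus joined by a level curve on which $q$ and $\nu$ both increase. We parametrize it by $\lambda=\ln(\nu q)$.

From $j=\rho^2\nu^{-2}J(\nu q/\rho^2)$ and $\dot j=-j-k$ we find, at fixed $\rho$,

$$\frac{df}{d\lambda}=\frac{k-\chi j}2,\qquad\frac{d\ln\sigma}{d\lambda}=-\frac s2,$$

where $\chi$ does not depend on $\rho$. Constancy of $b_o$ fixes $\chi=(k/j)_{\rho_o}$. Because $p<k$, the function $\rho^2k$ is increasing, so $j\ge k$ and $\chi\le1$.

At a maximum $\rho_e$ of $V_e$, Eq. (3.2) gives $3f-1+k=sf>0$, so $\rho_e>\rho_o$. At that point

$$\frac{d\ln V_e}{d\lambda}=-\frac{\Delta}{2\rho f},\qquad\Delta=\rho\,(3f-1+\chi j).$$

Now $\Delta(\rho_o)=0$, and $\Delta'=2-(3+\chi)k>0$ for $\rho>\rho_o$. Thus $\Delta(\rho_e)>0$, and $b_e$ increases strictly along the level curve. ∎

The proof also shows that $\rho_o$ exceeds its RN value for every $n$ whenever $q\le\sqrt2\,m$, without assuming admissibility. The reversed ordering reported in [12] for $n>2$ therefore cannot occur.

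## IV. Light deflection angles

An ordinary ray with closest approach $\rho_m>\rho_o$ is deflected by

$$\alpha=2\int_{\rho_m}^\infty\frac{d\rho}{\rho^2\sqrt{V_o(\rho_m)-V_o(\rho)}}-\pi .$$

The difference under the square root is

$$V_o(\rho_m)-V_o(\rho)=\int_{\rho_m}^\rho\frac{3f-1+k}{\rho'^3}\,d\rho',$$

and (2.7) shows that $\delta$ increases it. Hence, at fixed $\rho_m$, the angle $\alpha$ decreases strictly with $q$ and increases strictly with $|\gamma|$. In particular $\alpha_{\rm RN}<\alpha<\alpha_{\rm Schw}$ whenever $\rho_m$ lies outside the photon spheres of all three metrics.

## V. Periastron precession

Put $u=1/\rho$. A bound orbit with turning points $u_1<u_2$ obeys

$$\Big(\frac{du}{d\phi}\Big)^2=R(u)=a-(u^2+l)f,$$

where $l=L^{-2}>0$, and $a$ and $l$ are fixed by $R(u_1)=R(u_2)=0$. The advance per orbit is $2\int_{u_1}^{u_2}R^{-1/2}du-2\pi$.

**Theorem 5.** *Around an admissible BH, the advance at fixed turning points decreases strictly with $q$ and increases strictly with $|\gamma|$. For $q\le\sqrt2\,m$ it exceeds the RN advance.*

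*Proof.* The variation

$$\delta R=\delta a-f\,\delta l-(u^2+l)\,\delta f$$

vanishes at both turning points. From (2.4), $f_u=-g/u<0$ and $f_{uu}=2p/u^2>0$. So $u$ is an increasing convex function of $z=1-f$.

By (2.7), $\delta f$, $\delta f_u$ and $\delta f_{uu}$ are all positive. Hence $(u^2+l)\,\delta f$ is increasing and strictly convex in $u$, and therefore strictly convex in $z$. The other two terms of $\delta R$ are affine in $z$. Thus $\delta R$ is strictly concave in $z$ and vanishes at both ends. It is positive in between, so $\delta$ decreases the advance.

For the RN comparison, lower $\nu$ to zero. On the orbit the inequalities $f>0$, $\sigma>0$ and $g\ge g_{\rm RN}>0$ persist. The quantity

$$l=\frac{V_o(u_2)-V_o(u_1)}{f(u_1)-f(u_2)}$$

stays positive, since its numerator increases by Section IV. The function $R$ also increases, so the bound orbit exists along the whole path. ∎

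Several entries of Table II of [12] give a $Y^n$ advance below the RN value, with a gap that grows with $n$. Theorem 5 shows that the exact difference has the opposite sign.

## VI. Conclusion

We have determined the optical and orbital structure of the $Y^n$ black holes analytically for all $n$. For admissible BHs, the decrease with charge found numerically in [12] holds throughout parameter space for the metric observables. The ISCO is unique, and the nonlinearity always raises these observables above their RN values.

The full optics is richer than the metric suggests. Stable exterior photon spheres occur for every $n$, in the windows of Theorem 2. The extraordinary shadow can grow with charge and exceed the Schwarzschild shadow. At weak coupling it carries a much larger signal than the ordinary one, and together the two shadows fix both charge and coupling for $q\le\sqrt2\,m$. The identity (3.7) does not depend on the model and applies to other NLED black holes as it stands.

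The analysis is limited to geometric optics and to nonrotating BHs. We have not classified the timelike orbits or the extraordinary rays of inadmissible BHs, which are unstable. It would be interesting to know whether the stable photon spheres of the $n=2$ model support long-lived quasinormal modes.
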